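\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\tx}[1]{\textnormal{\texttt{#1}}}
\newcommand{\bb}{\tx{B}}
\newcommand{\ff}{\tx{H}}
\newcommand{\g}{\tx{g}}
\newcommand{\data}{\tx{data}}
\newcommand{\mm}{\mathsf{M}}
\newcommand{\ru}{\mathfrak{r}_u}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}x}
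\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\title[The singular set in double phase obstacle problems]{Rectifiability and optimal size of the singular set in double phase obstacle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J60, 49N60, 58E20, 28A75}

\begin{document}

\begin{abstract}
For $q<p+\alpha$, we prove that the singular set of a constrained double phase minimizer is $(n-[p]-1)$-rectifiable, has locally finite Minkowski content, and that the gradient lies in weak $L^{[p]+1}$. Where the modulating coefficient is positive, $[q]$ replaces $[p]$. These exponents are optimal. For $q=p+\alpha$ the conclusions fail: the singular set of a sphere valued minimizer can have any dimension between $n-[p]-1$ and $n-p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
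\noindent
This paper determines the size and the structure of the singular set of maps $u\colon\Omega\to\mm\subset\R^N$ that locally minimize an energy modelled on
\begin{equation}\label{functional}
\mathcal H(u,\Omega):=\int_\Omega \ff(x,Du)\dx,\qquad \ff(x,z):=|z|^p+a(x)|z|^q,\qquad 1<p<q .
\end{equation}
Here $\Omega\subset\R^n$ is open and bounded, $n\ge2$, and typically $0\le a(\cdot)\in C^{0,\alpha}$. The target $\mm$ is any compact set of positive reach. The main examples are:
\begin{enumerate}[label=\tx{\alph*.}]
\item the closure of a bounded open set with $C^2$ boundary;
\item a compact $C^2$ submanifold with boundary;
\item a compact $C^2$ submanifold without boundary.
\end{enumerate}
The first two are obstacle problems. The singular set $\Sigma$ is the complement in $\Omega$ of the largest open set on which $u$ is continuous, and $[t]$ denotes the integer part of $t$.

The functional \eqref{functional} goes back to Zhikov \cite{Z} and belongs to the class with $(p,q)$-growth studied by Marcellini \cite{Ma}. Its regularity theory is due to Baroni, Colombo and Mingione \cite{BCM,CM1,CM2}. Bounded unconstrained minimizers have H\"older continuous gradient if $q\le p+\alpha$, equality included, and may be singular otherwise \cite{BDS,ELM,FMM}.

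A constraint produces singularities even when $a\equiv0$, and in that case their size is well understood. The bound $\dim_{\HH}\Sigma\le n-[p]-1$ was proved by Schoen and Uhlenbeck \cite{SU} and Giaquinta and Giusti \cite{GG} for $p=2$, and by Hardt and Lin \cite{HL}, Luckhaus \cite{L} and Fuchs \cite{F} for other exponents. For $p=2$, rectifiability is due to Simon \cite{S} for analytic targets and to Naber and Valtorta \cite{NV} in general. The latter also obtained Minkowski bounds and $Du\in L^{3,\infty}_{\rm loc}$. Vedovato \cite{V} extended their theory to $p$-harmonic maps. A dimension reduction for $p(x)$-harmonic maps with Lipschitz exponent is given in \cite{D}. All these results depend on a monotonicity formula.

For double phase energies, partial regularity was proved by C.~De Filippis and Mingione \cite{DM} when $\mm$ is a sphere, and by F.~De Filippis, Nastasi and Pacchiano Camacho \cite{DNP} for sufficiently connected targets of types \tx{a}--\tx{c}. Both papers assume $q<p+\alpha$ and obtain
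\begin{equation}\label{known}
\HH^{n-p-p\delta}(\Sigma)=0,\qquad \HH^{n-q-q\delta}(\Sigma\cap\{a>0\})=0,
\end{equation}
where $\delta>0$ is the small exponent given by Gehring's lemma. To our knowledge, nothing better was known. We show that for $q<p+\alpha$ the conclusions of Naber and Valtorta hold, with a different codimension in each phase. We also show that for $q=p+\alpha$ the first estimate in \eqref{known} remains true and is essentially the best possible.

\medskip\noindent
We consider the functional
\begin{equation}\label{functionalG}
\mathcal G(u,\Omega):=\int_\Omega \g(x,u,Du)\dx,\qquad \g(x,y,z):=|z|_{x,y}^p+a(x)|z|_{x,y}^q,
\end{equation}
where $|z|_{x,y}^2:=\tr\big(z^TB(x,y)\,z\,g(x)\big)$ for $z\in\R^{N\times n}$. For some $\Lambda,L\ge1$ and $\kappa\in(0,1]$, the fields $g\colon\Omega\to\R^{n\times n}$ and $B\colon\Omega\times\R^N\to\R^{N\times N}$ satisfy
\begin{equation}\label{ell}
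\begin{cases}
g,B \text{ are symmetric, with eigenvalues in }[1/\Lambda,\Lambda],\\
[g]_{0,\kappa}+[B]_{0,\kappa}\le L .
\end{cases}
\end{equation}
On the modulating coefficient we assume, for some $\alpha>0$ and all $x,x'\in\Omega$,
\begin{equation}\label{A}
0\le a\le L,\qquad |a(x)-a(x')|\le L\big(|x-x'|^\alpha+|x-x'|^\kappa a(x')\big).
\end{equation}
Every nonnegative $a\in C^{0,\alpha}$ is admissible. In local coordinates, \eqref{ell} and \eqref{A} also cover \eqref{functional} on a Riemannian domain with H\"older continuous metric. As in \cite{HL}, we require that
\begin{equation}\label{M}
\mm\text{ is compact, has positive reach and is }([q]-1)\text{-connected}.
\end{equation}
This includes the targets of \cite{DM,DNP}. For $\mm=\Sp^{N-1}$ it means $q<N$. Unlike \cite{DNP}, we do not allow $g$ to depend on $u$; the same restriction appears in \cite{GG} for quadratic growth. We write
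\[
\data\equiv(n,N,p,q,\alpha,\kappa,\Lambda,L,\mm),
\]
\[
k_p:=n-[p]-1,\qquad k_q:=n-[q]-1,\qquad \varpi:=\frac{[q]-[p]}{q-p},
\]
with the convention $a^0\equiv1$. Following \cite{CN}, we use the regularity scale
\[
\ru(x):=\sup\big\{r\in(0,1]:\ |Du|\le 1/r\ \text{ a.e. in }\bb_r(x)\cap\Omega\big\},\qquad \sup\emptyset:=0 .
\]
It satisfies $\ru\le\dist(\cdot,\Sigma)$ and $\ru|Du|\le1$. Our first result therefore controls both the gradient and the tubular neighbourhoods of $\Sigma$.

\begin{theorem}\label{t1}
Let $u$ be a constrained local minimizer of $\mathcal G$ under assumptions \eqref{ell}--\eqref{M}, with $1<p<q<p+\alpha$. For every open $\Omega_0\Subset\Omega$ there is $C\equiv C(\data,\Omega_0,\Omega)$, independent of $u$, such that
\begin{equation}\label{main}
\big|\Omega_0\cap\{\ru<r\}\big|\le Cr^{[p]+1},\qquad \int_{\Omega_0\cap\{\ru<r\}}a(x)^{\varpi}\dx\le Cr^{[q]+1}
\end{equation}
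for all $r\in(0,1]$. In particular,
\[
Du\in L^{[p]+1,\infty}_{\rm loc}(\Omega)\qquad\text{and}\qquad Du\in L^{[q]+1,\infty}_{\rm loc}(\{a>0\}).
\]
\end{theorem}

\begin{theorem}\label{t2}
Under the assumptions of Theorem \ref{t1}, the set $\Sigma$ is countably $k_p$-rectifiable, the set $\Sigma\cap\{a>0\}$ is countably $k_q$-rectifiable, and
\begin{equation}\label{measure}
\HH^{k_p}(\Sigma\cap\Omega_0)+\int_{\Sigma\cap\Omega_0\cap\{a>0\}}a^\varpi\dd\HH^{k_q}\le C .
\end{equation}
If $k_p$ or $k_q$ is negative, the corresponding set is empty.
\end{theorem}

\noindent
For instance, the singularities are isolated when $n-1\le p<n$.

\begin{remark}
Both codimensions are optimal. For $1\le m<n$ let $u_m(x):=x'/|x'|$, where $x'=(x_1,\dots,x_{m+1})$. This map minimizes $\int|Du|^s\dx$ among $\Sp^m$-valued maps for every $1<s<m+1$, see \cite{CG,HLW,Ho}. The choice $m=[q]$, $a\equiv1$, $\mm=\Sp^m$ attains the bounds involving $[q]$.

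For those involving $[p]$, take $m=[p]$, $a\equiv0$, $g=I$, and let $\mm$ be the closed unit ball of $\R^{m+1}$. Let $B(y)=\omega(|y|)^2I$, where $\omega$ is Lipschitz, $\omega=1$ on $[1,\infty)$, $\omega(t)\ge1/t$ on $[1/2,1]$, and $\omega$ is a large constant on $[0,1/2]$. Let $\chi$ be a cut-off function between $\{|y|\le1/4\}$ and $\{|y|<1/2\}$, and set $P_b(y):=(y-\chi(y)b)/|y-\chi(y)b|$. For every competitor $w$, the average of $\int|D(P_b\circ w)|^p\dx$ over $|b|<1/8$ is at most $\mathcal G(w)$, because $p<m+1$. Hence $u_m$ minimizes $\mathcal G$.
\end{remark}

\noindent
In contrast with the unconstrained theory, the strict inequality $q<p+\alpha$ is essential.

\begin{theorem}\label{t3}
Let $p>1$ and $q=p+\alpha$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Assume \eqref{ell}--\eqref{M}. There are $\beta,\delta>0$, depending on $\data$, such that every constrained local minimizer of $\mathcal G$ satisfies $Du\in C^{0,\beta}_{\rm loc}(\Omega\setminus\Sigma)$ and $\HH^{n-p-p\delta}(\Sigma)=0$, with $\Sigma=\emptyset$ if $p+p\delta\ge n$.
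\item Let $n,N\ge3$, $\alpha\in(0,1]$, $p<n$, $q<N$ and $\Omega=(0,1)^n$. For every
\[
n-[p]-1<d<n-p
\]
there are $0\le a\in C^{0,\alpha}(\overline\Omega)$ and $u_0\in C^\infty(\overline\Omega,\Sp^{N-1})$ such that every minimizer $u$ of $\mathcal H(\cdot,\Omega)$ among $\Sp^{N-1}$-valued maps with trace $u_0$ satisfies
\[
0<\HH^d(\Sigma)<\infty,\qquad Du\notin L^{n-d}_{\rm loc}(\Omega).
\]
\end{enumerate}
\end{theorem}

\noindent
There are two obstacles to a monotonicity formula. First, inner variations are not admissible: a diffeomorphism may push a singularity out of $\{a=0\}$ and make the energy infinite. We apply them to a Lipschitz truncation of $u$ and then restore the constraint by the projection method of \cite{HKL,HL}. Second, the integrand is not homogeneous, and the normalized energy has a defect that is not small at radii close to $a(x)^{1/(q-p)}$. Higher integrability shows that this defect is nevertheless integrable over the scales, uniformly in $x$.

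The passage from monotonicity to measure bounds follows the scheme of Naber and Valtorta \cite{NV,NV2}. The control of Jones' numbers by the monotonicity defect, the alternative between spanning and lower dimensional sets, and the induction on the energy are their ideas. We give a version that uses only the integral of the defect, so that no tangent maps or limiting densities are needed. The example in Theorem \ref{t3} is a self-similar network of regions of high conductivity. It forces the minimizer to repeat, at every scale, a sequence of geodesic interpolations that restores a fixed configuration of points of the sphere.

\medskip\noindent
Section \ref{sec2} collects the preliminary estimates. Section \ref{sec3} contains the monotonicity formula, and Section \ref{sec4} contains two regularity criteria and the proof of Theorem \ref{t3}(i). Theorems \ref{t1} and \ref{t2} are proved in Section \ref{sec5}, and Theorem \ref{t3}(ii) in Section \ref{sec6}.

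\section{Preliminaries}\label{sec2}
\subsection{Notation}
We write $\bb_r\equiv\bb_r(x)$ for open balls, always of radius at most $1$, and $(w)_U=\fint_Uw\dx$ for averages. The letters $c\ge1$ and $\gamma>0$ denote a constant and an exponent that depend only on $\data$, unless otherwise indicated. They may change from line to line. A space is $j$-connected if it is path connected and its homotopy groups of order at most $j$ are trivial.

\begin{definition}[Constrained local minimizer]
A map $u\in W^{1,1}_{\rm loc}(\Omega,\mm)$ with $\ff(\cdot,Du)\in L^1_{\rm loc}(\Omega)$ is a constrained local minimizer of $\mathcal G$ if $\mathcal G(u,U)\le\mathcal G(w,U)$ whenever $U\Subset\Omega$ is open and $w\in W^{1,1}_{\rm loc}(\Omega,\mm)$ equals $u$ outside $U$.
\end{definition}

\noindent
Throughout Sections \ref{sec2}--\ref{sec5}, $u$ is such a map, \eqref{ell}--\eqref{M} hold, and $q\le p+\alpha$. The natural size of the energy in $\bb_r(y)$ is
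\[
h(y,r):=r^n\ff(y,1/r)=r^{n-p}+a(y)r^{n-q}.
\]
For a bounded vector field $\xi\colon\Omega\to\R^n$ we set
\begin{equation}\label{semi}
\|\xi\|_{y,r}^2:=\frac1{h(y,r)}\int_{\bb_r(y)}\ff(x,Du)\frac{|Du(x)\xi(x)|^2}{|Du(x)|^2}\dx,
\end{equation}
the integrand being zero where $Du=0$. This is a seminorm in $\xi$. Inside it, $x$ always denotes the variable of integration. The quantity
\[
W(y,r):=r^{-2}\|x-y\|_{y,r}^2
\]
measures the radial derivative of $u$ about $y$.

\subsection{Properties of the frozen integrand}
If $|x-x'|\le r$, then \eqref{ell} and \eqref{A} give
\begin{align}
|\ff(x,t)-\ff(x',t)|&\le L\big(r^\alpha t^{q-p}+r^\kappa\big)\ff(x',t),\label{fr1}\\
|\g(x,y,z)-\g(x',y',z)|&\le c\big(r^\alpha|z|^{q-p}+r^\kappa+|y-y'|^\kappa\big)\ff(x',z).\label{fr2}
\end{align}
Let $\ff^-_{\bb}(t):=t^p+(\inf_{\bb}a)t^q$. Since $q\le p+\alpha$, we deduce that
\begin{equation}\label{fr3}
\ff(x,t)\le c(\data,c_0)\,\ff^-_{\bb_r}(t)\qquad\text{for }x\in\bb_r,\quad 0\le t\le c_0/r .
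\end{equation}
In particular, if $\bb_r(z)\subset\bb_{r'}(y)\subset\Omega$ and $r'\le c_0r$, then $h(z,r)$ and $h(y,r')$ are comparable, and
\begin{equation}\label{comp}
\|\xi\|_{z,r}\le c(\data,c_0)\|\xi\|_{y,r'} .
\end{equation}

\begin{lemma}[Frozen problem]\label{frozen}
Let $f:=\g(x_*,y_0,\cdot)$ and $\varphi:=\ff(x_*,\cdot)$ for fixed $x_*,y_0$. Suppose that $v$ minimizes $\int_{\bb_r}f(Dv)\dx$ among $\R^N$-valued maps with its own trace, and that $\fint_{\bb_r}\varphi(Dv)\dx\le c_0\varphi(E)$ for some $E>0$. Then
\[
\|Dv\|_{L^\infty(\bb_{r/2})}+r^{\beta_0}[Dv]_{0,\beta_0,\bb_{r/2}}\le c(\data,c_0)E,\qquad \beta_0\equiv\beta_0(\data)\in(0,1).
\]
\end{lemma}
\noindent
This is \cite[Lemma 5.8 and Theorem 6.4]{DSV}. Indeed, scaling and linear changes of variables in the domain and in the target reduce $f$ to $\lambda|z|^p+(1-\lambda)|z|^q$ and $E$ to $1$. These integrands satisfy the assumptions of \cite{DSV} uniformly in $\lambda\in[0,1]$.

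\subsection{Useful results}
Let $B_0$ be a symmetric matrix with eigenvalues in $[1/\Lambda,\Lambda]$, and let $\Pi_0$ be the nearest point projection onto $\mm$ for the scalar product $B_0$. By \cite[Theorems 4.8 and 4.19]{Fe} there are $\rho_0,c>0$, depending only on $\mm$ and $\Lambda$, such that for $s\le2\rho_0$
\begin{equation}\label{federer}
\Pi_0\text{ is $(1+cs)$-Lipschitz on }\{\dist(\cdot,\mm)\le s\}\text{ for the norm given by }B_0 .
\end{equation}
The next lemma is a localized form of the projection argument in \cite{HKL,HL}; compare \cite{DM,DNP}.

\begin{lemma}[Comparison with unconstrained maps]\label{proj}
Let $U\Subset\Omega$ be open, and let $w\in W^{1,1}_{\rm loc}(\Omega,\conv\mm)$ equal $u$ outside $U$. If $w\in\mm$ a.e.\ in a measurable set $G\subset U$, then
\[
\mathcal G(u,U)\le\int_G\g(x,w,Dw)\dx+c\int_{U\setminus G}\ff(x,Dw)\dx,
\]
where $c\equiv c(n,N,p,q,\Lambda,\mm)$ does not depend on $a(\cdot)$.
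\end{lemma}
\begin{proof}
Take a fine cubical subdivision of a large cube of $\R^N$ containing a neighbourhood of $\conv\mm$. On the cubes near $\mm$, let $P$ be the Euclidean nearest point projection. Since $\mm$ is $([q]-1)$-connected and is a Lipschitz neighbourhood retract, $P$ has a Lipschitz $\mm$-valued extension to all faces of dimension at most $[q]$. Extend it to the remaining faces by $0$-homogeneity about their centres. As in \cite[Lemma 6.1]{HL}, the resulting map is locally Lipschitz outside a polyhedron $X$ of codimension $[q]+1$, possibly empty and disjoint from $\mm$. Its local Lipschitz constant is at most $c/d_X$, where $d_X:=\min\{1,\dist(\cdot,X)\}$.

Fix $\rho>0$ so small that $P$ is Lipschitz within distance $4\rho$ of $\mm$. Let $0\le\chi\le1$ be Lipschitz, with $\chi=0$ on $\mm$ and $\chi=1$ at distance at least $\rho$ from $\mm$. For $|b|<\rho$ put $w_b:=P(w+\chi(w)b)$. Then $w_b=w$ on $G$ and outside $U$. We have $|Dw_b|\le c|Dw|$ where $\dist(w,\mm)\le\rho$, and $|Dw_b|\le c|Dw|/d_X(w+b)$ elsewhere. Since $q<[q]+1$, the function $d_X^{-q}$ is locally integrable. Fubini's theorem thus provides $b$ with
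\[
\int_{U\setminus G}\ff(x,Dw_b)\dx\le c\int_{U\setminus G}\ff(x,Dw)\dx .
\]
The weak differentiability of $w_b$, for a.e.\ $b$, follows by applying the same bounds to the Lipschitz maps $\min\{1,(j\,d_X-1)_+\}P$ and letting $j\to\infty$. We conclude by testing the minimality of $u$ with $w_b$.
\end{proof}

\begin{lemma}[Caccioppoli's inequality]\label{cacc}
Let $U_r\Subset U_R\Subset\Omega$ be concentric balls, or concentric cubes, with inradii $r<R$, and let $y_0\in\conv\mm$. Then
\begin{equation}\label{cacc1}
\int_{U_r}\ff(x,Du)\dx\le c\int_{U_R\setminus U_r}\ff\Big(x,\frac{u-y_0}{R-r}\Big)\dx,
\end{equation}
with $c$ independent of $a(\cdot)$. Consequently, if $\bb_{2r}(y)\Subset\Omega$, then
\begin{equation}\label{cacc2}
\int_{\bb_r(y)}\ff(x,Du)\dx\le c\,h(y,r)\fint_{\bb_{2r}(y)}|u-y_0|\dx\le c\,h(y,r)
\end{equation}
and $\|\xi\|_{y,r}\le c\sup_{\bb_r(y)}|\xi|$, with $c\equiv c(\data)$.
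\end{lemma}
\begin{proof}
For $r\le t<s\le R$ apply Lemma \ref{proj} with $G=\emptyset$ and $w=u-\eta(u-y_0)$, where $\eta$ is a cut-off function between $U_t$ and $U_s$. This gives
\[
\int_{U_t}\ff(x,Du)\dx\le c\int_{U_s\setminus U_t}\ff(x,Du)\dx+c\int_{U_R\setminus U_r}\ff\Big(x,\frac{u-y_0}{s-t}\Big)\dx .
\]
Hole filling and \cite[Lemma 6.1]{G} yield \eqref{cacc1}. The rest follows from \eqref{fr3} and the boundedness of $\mm$.
\end{proof}

\begin{lemma}[Higher integrability]\label{hi}
There is $\delta\equiv\delta(\data)>0$ such that, if $\bb_{2r}\Subset\Omega$, then
\[
\Big(\fint_{\bb_r}\ff(x,Du)^{1+\delta}\dx\Big)^{\frac1{1+\delta}}\le c\fint_{\bb_{2r}}\ff(x,Du)\dx .
\]
Moreover, let $v$ and $\varphi$ be as in Lemma \ref{frozen}, with $a(x_*)\le\inf_{\bb_r}a$ and $v=u$ on $\partial\bb_r$. Then $\int_{\bb_r}\varphi(Dv)^{1+\delta}\dx\le c\int_{\bb_r}\varphi(Du)^{1+\delta}\dx$.
\end{lemma}
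\begin{proof}
Use \eqref{cacc1} with $R=2r$ and $y_0=(u)_{\bb_{2r}}$. By \eqref{fr3} we may replace $\ff$ with $\ff^-_{\bb_{2r}}$ on the right. The Sobolev--Poincar\'e inequality, applied to each of the two powers, gives a reverse H\"older inequality for $\ff(\cdot,Du)$, and Gehring's lemma applies. The second assertion is the usual global version of this argument \cite[Section 6.5]{G}. There too the two powers are treated separately, so the constants do not depend on $a(x_*)$.
\end{proof}

\begin{lemma}[Lipschitz truncation]\label{trunc}
Let $\bb=\bb_r\Subset\Omega$, $\varphi(t)=t^p+a_0t^q$ with $a_0\ge0$, $E>0$ and $T\ge1$. Let $F\ge0$ satisfy
\[
\fint_{\bb}\big[\varphi(F)+\ff(x,Du)\big]^{1+\delta}\dx\le c_0\varphi(E)^{1+\delta}.
\]
Then there is a measurable set $G\subset\bb$ with $F\le TE$ a.e.\ in $G$ and
\begin{equation}\label{bad}
\int_{\bb\setminus G}\big[\varphi(TE)+\ff(x,Du)\big]\dx\le c(\data,c_0)T^{-\delta}\varphi(E)|\bb| .
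\end{equation}
Moreover, every $w\in W^{1,1}(\bb,\R^N)$ with $|Dw|\le F$ satisfies $|w-(w)_\bb|\le crTE$ a.e.\ in $G$, and agrees a.e.\ in $G$ with a $cTE$-Lipschitz map $w_T$. If $w$ has zero trace, $w_T$ can be chosen to vanish outside $\bb$.
\end{lemma}
\begin{proof}
Let $G$ be the subset of $\bb$ where the maximal function of $F\mathbf 1_\bb$ is at most $TE$. The assertions on $w$ are classical \cite{AF}. Jensen's inequality and the weak type $(1,1)$ estimate give
\[
|\bb\setminus G|\le c\big(\varphi(E)/\varphi(TE)\big)^{1+\delta}|\bb| .
\]
Since $\varphi(TE)\ge T\varphi(E)$, this and H\"older's inequality imply \eqref{bad}.
\end{proof}

\noindent
Finally, for a measure $\nu$ on $\R^n$ and $1\le k<n$, Jones' numbers are
\[
\beta_\nu(z,s)^2:=\inf_{\mathcal L}\ s^{-k-2}\int_{\bb_s(z)}\dist(y,\mathcal L)^2\dd\nu(y),
\]
where $\mathcal L$ runs over affine $k$-planes. We use the discrete Reifenberg theorem of \cite{NV} in the form proved by Mi\'skiewicz, and the rectifiability criterion of Azzam and Tolsa.

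\begin{theorem}[{\cite[Theorem 1.1]{Mi}}]\label{reif}
Let $\bb_{r_i}(z_i)\subset\bb_{2s}(x)$ be disjoint balls and $\nu=\sum_ir_i^k\delta_{z_i}$. If
\[
\int_{\bb_t(x')}\int_0^t\beta_\nu(z,\sigma)^2\frac{\mathrm d\sigma}\sigma\dd\nu(z)\le Jt^k\qquad\text{for all }\bb_t(x')\subset\bb_{2s}(x),
\]
then $\nu(\bb_s(x))\le c(n)(1+\sqrt J)s^k$.
\end{theorem}

\begin{theorem}[{\cite[Corollary 1.3]{AT}}]\label{at}
Let $S\subset\R^n$ be a Borel set with $\HH^k(S)<\infty$, and let $\nu=\HH^k\lfloor S$. If $\int_0^1\beta_\nu(z,s)^2\dd s/s<\infty$ for $\nu$-a.e.\ $z$, then $S$ is countably $k$-rectifiable.
\end{theorem}

\section{Inner variations and monotonicity formula}\label{sec3}
\noindent
In this section $q<p+\alpha$. We first show that $u$ is stationary up to an error that decays with the radius.

\begin{lemma}[Approximate stationarity]\label{stat}
Let $\bb_{8r}(y)\Subset\Omega$, and let $X\in C^\infty_c(\bb_r(y),\R^n)$ satisfy $|DX|\le1$. Then
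\[
\Big|\int\big[\g(x,u,Du)\dive X-\partial_z\g(x,u,Du)\cdot(Du\,DX)\big]\dx\Big|\le cr^\gamma h(y,r).
\]
\end{lemma}
\begin{proof}
Define $T\ge1$ by $r^\alpha(T/r)^{q-p}=r^{(p+\alpha-q)/2}$, so that $T$ is a negative power of $r$. By \eqref{cacc2} and Lemma \ref{hi}, we may apply Lemma \ref{trunc} on $\bb_{2r}$ with $F=|Du|$, $E=1/r$ and $\varphi=\ff^-_{\bb_{2r}}$. After composing with the projection onto $\conv\mm$, we may assume that $u_T$ takes values there. Choose $\eta\in C^\infty_c(\bb_{2r},[0,1])$ with $\eta=1$ on $\bb_r$ and $|D\eta|\le c/r$. For $|t|\le1/2$ set
\[
w:=u+\eta(u_T-u),\qquad \Phi_t:=\mathrm{id}+tX,\qquad w_t:=w\circ\Phi_t^{-1}.
\]
Then $w_t\in\mm$ a.e.\ in $\Phi_t(G)$. Moreover, $|Dw_t|\le cT/r$ in $\bb_r$, while outside $\bb_r$ we have $\Phi_t=\mathrm{id}$ and $|Dw_t|\le|Du|+cT/r$. By \eqref{fr1}, $\ff(x,T/r)\le c\varphi(T/r)$ in $\bb_{2r}$. Lemma \ref{proj}, estimate \eqref{bad} and a change of variables therefore give
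\[
\mathcal G(u,\bb_{2r})\le\int_G\g\big(\Phi_t(x),u,Du(D\Phi_t)^{-1}\big)\det D\Phi_t\dx+cT^{-\delta}h(y,r).
\]
On $G$ we have $|Du|\le T/r$. By \eqref{fr2}, replacing $\Phi_t(x)$ with $x$ in the first argument of $\g$ costs at most $c(r^{(p+\alpha-q)/2}+r^\kappa)h(y,r)$. Hence the function
\[
\mathcal I(t):=\int_{\bb_{2r}}\g\big(x,u,Du(I+tDX)^{-1}\big)\det(I+tDX)\dx
\]
satisfies $\mathcal I(0)\le\mathcal I(t)+cr^{2\gamma}h(y,r)$ for some $\gamma>0$.

Where $Du\ne0$, the ratio $|Du(I+tDX)^{-1}|^2_{x,u}/|Du|^2$ is smooth in $t$, is bounded away from zero and has bounded derivatives. Thus $|\mathcal I''|\le c\,h(y,r)$. Taking $t=\pm r^\gamma/2$ we obtain $|\mathcal I'(0)|\le cr^\gamma h(y,r)$, which is the assertion.
\end{proof}

\begin{proposition}\label{mono}
There is $c_*\equiv c_*(\data)$ such that, if $\bb_{16\Lambda R}(y)\Subset\Omega$, then
\[
\int_0^RW(y,r)\frac{\mathrm dr}r\le c_* .
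\]
\end{proposition}
\begin{proof}
Fix a smooth nonincreasing function $\phi$ with $\phi'\le-1$ on $[0,\Lambda]$ and $\phi=0$ on $[2\Lambda,\infty)$. Write $h=h(y,r)$ and set
\[
\phi_r(x):=\phi\Big(\frac{g(y)^{-1}(x-y)\cdot(x-y)}{r^2}\Big),\qquad \Theta(r):=\frac1h\int(e_p+e_q)\phi_r\dx,
\]
where $e_p:=|Du|_{x,u}^p$ and $e_q:=a(x)|Du|^q_{x,u}$. The function $\phi_r$ has compact support in $\bb_{2\Lambda r}(y)$, so $0\le\Theta\le c$ by \eqref{cacc2}.

We apply Lemma \ref{stat} on $\bb_{2\Lambda r}(y)$ to a fixed multiple of $X(x):=\phi_r(x)\,(x-y)$. We have $\dive X=n\phi_r-r\partial_r\phi_r$. With $\phi'$ evaluated at the same argument as $\phi$, we also have
\begin{align*}
\partial_z\g\cdot(Du\,DX)&=(pe_p+qe_q)\phi_r\\
&\quad+\frac{2\phi'}{r^2}\,\frac{pe_p+qe_q}{|Du|^2_{x,u}}\,\big[B\,Du\,g(x)g(y)^{-1}(x-y)\big]\cdot\big[Du\,(x-y)\big].
\end{align*}
Since $|g(x)g(y)^{-1}-I|\le cr^\kappa$, it follows that
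\[
r\frac{\mathrm d}{\mathrm dr}\int(e_p+e_q)\phi_r\dx\ge\int\big[(n-p)e_p+(n-q)e_q\big]\phi_r\dx+\frac hcW(y,r)-cr^\gamma h .
\]
Let $\lambda(r):=r^{q-p}/(r^{q-p}+a(y))$, so that $r\partial_rh=[(n-p)\lambda+(n-q)(1-\lambda)]h$. We arrive at the monotonicity inequality
\begin{equation}\label{monoineq}
r\Theta'(r)\ge\frac1cW(y,r)+\frac{q-p}h\int\big[(1-\lambda)e_p-\lambda e_q\big]\phi_r\dx-cr^\gamma .
\end{equation}

It remains to control the term containing $e_q$. By \eqref{A}, in $\bb_{2\Lambda r}(y)$ we have
\[
a(x)r^{n-q}\le c\,b\,h,\qquad b:=\max\{1-\lambda,\,r^{p+\alpha-q}\}\le1 .
\]
For $T\ge1$, the set $\{|Du|>T/r\}$ occupies a fraction at most $c/T$ of this ball, by \eqref{cacc2}. Using H\"older's inequality and Lemma \ref{hi} on that set, and choosing $T=b^{-1/(2q)}$, we find
\[
\frac1h\int e_q\phi_r\dx\le cbT^q+cT^{-\frac\delta{1+\delta}}\le cb^\gamma .
\]
Thus \eqref{monoineq} gives $W(y,r)\le cr\Theta'(r)+c\lambda(1-\lambda)^\gamma+cr^\gamma$. If $a(y)=0$, the middle term vanishes. Otherwise $r\lambda'=(q-p)\lambda(1-\lambda)>0$, and
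\[
\int_0^R\lambda(1-\lambda)^\gamma\frac{\mathrm dr}r\le\frac1{q-p}\int_0^1(1-\lambda)^{\gamma-1}\dd\lambda=\frac1{\gamma(q-p)} .
\]
Integration with respect to $\mathrm dr/r$ completes the proof.
\end{proof}

\section{Partial regularity results}\label{sec4}
\noindent
For $q<p+\alpha$, small energy criteria are proved in \cite{DM,DNP}. We need a scale invariant gradient bound, and we need to allow $q=p+\alpha$, so we give a proof.

\begin{proposition}\label{epsreg}
There are $\varepsilon_0,r_0,\beta\in(0,1)$, depending on $\data$, with the following property. If $\bb_{4r}(y)\Subset\Omega$, $r\le r_0$ and $\int_{\bb_{4r}(y)}\ff(x,Du)\dx\le\varepsilon_0h(y,r)$, then
\[
r\|Du\|_{L^\infty(\bb_r(y))}+r^{1+\beta}[Du]_{0,\beta,\bb_r(y)}\le c .
\]
\end{proposition}
\begin{proof}
Fix $\tilde x\in\bb_{2r}(y)$. The balls below are centred at $\tilde x$. For $s\le r$ define $E(s)\ge0$ and $\omega(s)$ by
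\[
\ff^-_{\bb_{2s}}(E(s))=\fint_{\bb_{2s}}\ff(x,Du)\dx,\qquad \omega(s):=sE(s)+s .
\]
By \eqref{fr3}, $\omega(r)\le c\varepsilon_0^{1/q}+r_0$. If $E(s)=0$, then $u$ is constant in $\bb_{2s}$ and the estimates below are trivial at that radius.

\smallskip\noindent\textbf{Step 1:} comparison with the frozen problem.
Suppose that $\omega=\omega(s)\le\omega_0$, with $\omega_0\equiv\omega_0(\data)$ small, and write $E=E(s)$. Let $x_*$ minimize $a$ on $\overline{\bb}_{2s}$, and let $y_0:=(u)_{\bb_s}$. Take $f$, $\varphi=\ff^-_{\bb_{2s}}$ and $v$ as in Lemma \ref{frozen}, with $v=u$ on $\partial\bb_s$. We claim that
\begin{equation}\label{close}
\fint_{\bb_s}|Du-Dv|\dx\le c\,\omega^{\gamma_1}E,\qquad\gamma_1\equiv\gamma_1(\data)\in(0,1).
\end{equation}

By Lemma \ref{hi} we may apply Lemma \ref{trunc} on $\bb_s$ with $F=|Du|+|Dv|$ and $T=\omega^{-1/2}$. Note that $sTE\le\omega^{1/2}$. The map $w:=u+(v-u)_T$ satisfies $|w-u|\le c\omega^{1/2}\le\rho_0$. Hence $\tilde w:=\Pi_0(w)$, with $B_0=B(x_*,y_0)$, is a competitor for $u$.

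Almost everywhere in $G$ we have $Dw=Dv$, $|u-y_0|+|\tilde w-y_0|\le c\omega^{1/2}$ and $s(|Du|+|D\tilde w|)\le c\omega^{1/2}$. So \eqref{fr2} and \eqref{federer} give
\[
\g(x,u,Du)\ge(1-c\omega^\gamma)f(Du),\qquad \g(x,\tilde w,D\tilde w)\le(1+c\omega^\gamma)f(Dv)\qquad\text{in }G .
\]
In $\bb_s\setminus G$, both $f(Du)$ and $\g(x,\tilde w,D\tilde w)$ are at most $c[\ff(x,Du)+\varphi(TE)]$, by \eqref{fr3}. Minimality and \eqref{bad} then yield
\[
\fint_{\bb_s}[f(Du)-f(Dv)]\dx\le c\omega^\gamma\varphi(E).
\]
By the Euler--Lagrange system of $v$, the left side is the average of
\[
\mathcal D:=f(Du)-f(Dv)-\partial f(Dv)\cdot(Du-Dv)\ge\frac{\varphi(F)}{cF^2}|Du-Dv|^2 .
\]
Let $\vartheta\in(0,1)$. Where $|Du-Dv|>\vartheta(E+F)$ we have $F>\vartheta E$, and so $\varphi(F)/F\ge\vartheta^{q-1}\varphi(E)/E$. Thus, everywhere,
\[
|Du-Dv|\le\vartheta(E+F)+c\vartheta^{-q}E\,\mathcal D/\varphi(E).
\]
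Jensen's inequality gives $(F)_{\bb_s}\le cE$. Averaging and taking $\vartheta=\omega^{\gamma/(q+1)}$ proves \eqref{close}.

\smallskip\noindent\textbf{Step 2:} growth of $E(s)$.
By Lemma \ref{frozen}, $|Dv|\le c_1E$ in $\bb_{s/2}$. By \eqref{close}, the set $\bb_{s/2}\cap\{|Du|>(c_1+1)E\}$ has measure at most $c\omega^{\gamma_1}|\bb_s|$. We use Lemma \ref{hi} on this set and \eqref{fr3} on its complement. For $\tau\le1/4$ this gives
\[
\fint_{\bb_{2\tau s}}\ff(x,Du)\dx\le c(1+\tau^{-n}\omega^\gamma)\varphi(E).
\]
Since $\varphi\le\ff^-_{\bb_{2\tau s}}$, we get $E(\tau s)\le c_2E(s)$ whenever $\omega^\gamma\le\tau^n$, with $c_2\equiv c_2(\data)$. Set
\[
\chi:=\frac{\gamma_1}{2(n+\beta_0)},\qquad\sigma:=\frac{\chi\beta_0}2<\frac12,
\]
and fix $\tau$ with $c_2\le\tau^{-\sigma}$. Then $\omega(\tau s)\le\tau^{1/2}\omega(s)$, so the argument can be iterated. For $\varepsilon_0,r_0$ small enough we conclude that
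\begin{equation}\label{morrey}
rE(s)\le c(s/r)^{-\sigma},\qquad\omega(s)\le\omega_0(s/r)^{1/2}\qquad\text{for all }s\le r .
\end{equation}

\smallskip\noindent\textbf{Step 3:} H\"older continuity of the gradient.
For $t\in(0,1]$ let $s=tr$ and $\varrho=t^\chi s/2$. Lemma \ref{frozen}, \eqref{close} and \eqref{morrey} give
\[
r\fint_{\bb_\varrho}|Du-(Du)_{\bb_\varrho}|\dx\le c\big(t^{\gamma_1/2-n\chi}+t^{\chi\beta_0}\big)t^{-\sigma}\le c(\varrho/r)^{\sigma/(1+\chi)} .
\]
Moreover, $r\fint_{\bb_r}|Du|\dx\le c$. Campanato's theorem gives the assertion with $\beta=\sigma/(1+\chi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}\textup{(i)}]
By \eqref{cacc2}, Proposition \ref{epsreg} applies at every point of $\Omega\setminus\Sigma$ for small $r$. Thus $Du\in C^{0,\beta}_{\rm loc}(\Omega\setminus\Sigma)$ and $\Sigma=\{\ru=0\}$. If $y\in\Sigma$, then $\int_{\bb_{4r}(y)}\ff(x,Du)\dx>\varepsilon_0r^{n-p}$ for all small $r$. By H\"older's inequality,
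\[
\liminf_{r\to0}r^{p(1+\delta)-n}\int_{\bb_r(y)}\ff(x,Du)^{1+\delta}\dx>0 .
\]
This is impossible if $p(1+\delta)\ge n$. Otherwise it holds only on an $\HH^{n-p-p\delta}$-null set, by the density theorem for integrable functions. The argument is valid for all $q\le p+\alpha$.
\end{proof}

\noindent
From here to the end of Section \ref{sec5} we assume $q<p+\alpha$. By \eqref{A}, after decreasing $r_0$,
\begin{equation}\label{osc}
|a(x)-a(y)|\le a(y)/2\qquad\text{if }|x-y|\le r\le r_0\ \text{ and }\ a(y)\ge r^{q-p}/2 .
\end{equation}
The second criterion says that $u$ is regular as soon as it is almost independent of sufficiently many directions. For $a\equiv0$, criteria of this kind appear in \cite{CN,NVV}. We call $y$ \emph{$k$-nondegenerate at radius $r$} if every $(k+1)$-dimensional subspace of $\R^n$ contains a unit vector $\xi$ with $\|\xi\|_{y,r}\ge\varepsilon_1$, where $\varepsilon_1$ is fixed in the next lemma.

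\begin{lemma}[Nondegeneracy]\label{nondeg}
There are $\varepsilon_1,\theta\in(0,1)$, depending on $\data$, with the following property. Let $\bb_{8r}(y)\Subset\Omega$, $r\le r_0$ and $\ru(y)<\theta r$. Then $k_p\ge0$ and $y$ is $k_p$-nondegenerate at radius $r$. If moreover $a(y)\ge r^{q-p}/2$, the same holds with $k_q$ in place of $k_p$.
\end{lemma}
\begin{proof}
Let $s=p$ in the first case and $s=q$ in the second. If the conclusion fails, there is a subspace $V$ of dimension $\max\{n-[s],0\}$ whose unit vectors all satisfy $\|\xi\|_{y,r}<\varepsilon_1$. Put $\tilde u(x):=u(y+rx)$. By \eqref{fr3}, and by \eqref{osc} if $s=q$, we have $\ff(x,t)\ge(rt)^s\ff(y,1/r)/c$ for $x\in\bb_r(y)$ and $rt\ge1$. So \eqref{cacc2} and Lemma \ref{hi} give
\begin{equation}\label{sdelta}
\|D\tilde u\|_{L^{s(1+\delta)}(\bb_1)}\le c .
\end{equation}
For $\vartheta\le1$ and $rt\ge\vartheta$ we also have $rt\le c\vartheta^{1-q}\ff(x,t)/\ff(y,1/r)$. Split $\bb_1$ according to whether $|D\tilde u|\le\vartheta$, apply the Cauchy--Schwarz inequality and \eqref{cacc2}, and take $\vartheta=\varepsilon_1^{1/q}$. For unit vectors $\xi\in V$ we obtain
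\[
\int_{\bb_1}|D\tilde u\,\xi|\dx\le c\vartheta+c\vartheta^{1-q}\|\xi\|_{y,r}\le c\varepsilon_1^{1/q}.
\]

Write $x=(x',x'')\in V\times V^\perp$, and let $\bar u(x'')$ be the average of $\tilde u(\cdot,x'')$ over $|x'|<1/2$. By Poincar\'e's inequality in $x'$, the $L^1$-norm of $\tilde u-\bar u$ on $\{|x'|,|x''|<1/2\}$ is at most $c\varepsilon_1^{1/q}$. Since $\dim V^\perp\le s$, estimate \eqref{sdelta} and Morrey's embedding bound $\bar u$ in $C^{0,\delta/(1+\delta)}$. Hence, for $\sigma\le1/16$,
\[
\fint_{\bb_{8\sigma}}|\tilde u-\bar u(0)|\dx\le c\sigma^{\frac\delta{1+\delta}}+c\sigma^{-n}\varepsilon_1^{1/q}.
\]
Choose first $\sigma$ and then $\varepsilon_1$ small. By \eqref{cacc2}, Proposition \ref{epsreg} applies at radius $\sigma r$. It gives $\ru(y)\ge\sigma r/c=:\theta r$, a contradiction.
\end{proof}

\section{Optimal estimates for the singular set}\label{sec5}
\noindent
Fix an open set $\Omega_0\Subset\Omega$ and let $R_0:=\min\{r_0,\dist(\Omega_0,\partial\Omega)\}/(200\Lambda)$. The results of Sections \ref{sec3} and \ref{sec4} then apply to all centres in $\Omega_0$ and radii up to $8R_0$. In the next three statements, $k$ is an integer with $0\le k<n$.

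\begin{lemma}[Flatness]\label{flat}
If $z\in\Omega_0$ is $k$-nondegenerate at radius $r\le R_0$, there is an affine $k$-plane $\mathcal L$ such that
\[
\dist(y,\mathcal L)^2\le cr^2W(y,2r)\qquad\text{for all }y\in\bb_r(z)\cap\Omega_0 .
\]
\end{lemma}
\begin{proof}
The function $y\mapsto\|x-y\|^2_{z,r}$ is a nonnegative quadratic polynomial. It has a minimum point $y_*$, and $\|x-y\|_{z,r}^2\ge\|y-y_*\|_{z,r}^2$. By the min-max principle, at most $k$ eigenvalues of the quadratic form $\|\cdot\|_{z,r}^2$ on $\R^n$ are smaller than $\varepsilon_1^2$. Let $\mathcal L$ be the plane through $y_*$ spanned by the eigenvectors of the $k$ smallest eigenvalues. By \eqref{comp},
\[
\varepsilon_1^2\dist(y,\mathcal L)^2\le\|x-y\|^2_{z,r}\le cr^2W(y,2r).\qedhere
\]
\end{proof}

\begin{lemma}[Packing with small defect]\label{small}
There is $\eta_0\equiv\eta_0(\data)>0$ with the following property. Let $Z\subset\Omega_0$ be a finite set contained in a ball of radius $R\le R_0$, and let $r_z\in(0,R]$ be such that the balls $\bb_{r_z/2}(z)$, $z\in Z$, are disjoint. Suppose that every $z\in Z$ is $k$-nondegenerate at all radii in $[r_z/2,R]$ and satisfies $\int_{r_z}^{2R}W(z,\sigma)\dd\sigma/\sigma\le\eta_0$. Then
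\[
\sum_{z\in Z}r_z^k\le c(n)R^k .
\]
\end{lemma}
\begin{proof}
Let first $k=0$. If $y,z\in Z$ and $0<|y-z|\le R/2$, Lemma \ref{flat} gives $1\le cW(y,2\sigma)+cW(z,2\sigma)$ for $|y-z|<\sigma<2|y-z|$. This is impossible for small $\eta_0$. So $Z$ is $R/2$-separated, and the assertion follows.

Let now $k\ge1$. Set
\[
\nu_s:=\sum_{r_z\le2s}r_z^k\delta_z,\qquad m:=\sup_{x\in\R^n,\ s\le R}s^{-k}\nu_s(\bb_s(x))<\infty .
\]
Fix $x$ and $s\le R/4$, and let $\nu:=\nu_s\lfloor\bb_s(x)$. Take $\bb_t(x')\subset\bb_{2s}(x)$, $\sigma\le t$ and $z\in Z$. If $\beta_\nu(z,\sigma)\ne0$, then $\bb_\sigma(z)$ contains a point of $Z$ other than $z$. By disjointness, $r_y\le2\sigma$ for all $y\in Z\cap\bb_\sigma(z)$, including $y=z$. Lemma \ref{flat} and Fubini's theorem give
\begin{align*}
\int_{\bb_t(x')}\beta_\nu(z,\sigma)^2\dd\nu(z)&\le c\sigma^{-k}\int_{\bb_t(x')}\int_{\bb_\sigma(z)}W(y,2\sigma)\dd\nu_\sigma(y)\dd\nu_\sigma(z)\\
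&\le cm\int_{\bb_{2t}(x')}W(y,2\sigma)\dd\nu_\sigma(y).
\end{align*}
The integral of the last expression over $(0,t)$ with respect to $\mathrm d\sigma/\sigma$ is at most $cm\eta_0\nu_t(\bb_{2t}(x'))\le cm^2\eta_0t^k$. Theorem \ref{reif}, applied to the balls $\bb_{r_z/2}(z)$, yields
\[
s^{-k}\nu_s(\bb_s(x))\le c(n)+c\sqrt{\eta_0}\,m .
\]
A bound of the same form holds for $R/4<s\le R$. Indeed, we can cover by $c(n)$ balls of radius $R/4$, and at most $c(n)$ points have $r_z>R/2$. Thus $m\le c(n)+c\sqrt{\eta_0}\,m$, and $m\le c(n)$ for $\eta_0$ small.
\end{proof}

\begin{proposition}[Packing]\label{pack}
There is $K\equiv K(\data)\ge1$ with the following property. Let $S\subset\Omega_0$ be a finite set contained in a ball of radius $R\le R_0$, and let $r_y\in(0,R]$ be such that the balls $\bb_{r_y}(y)$, $y\in S$, are disjoint. If every $y\in S$ is $k$-nondegenerate at all radii in $[r_y/K,R]$, then
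\[
\sum_{y\in S}r_y^k\le cR^k .
\]
\end{proposition}
\begin{proof}
We shall choose, in this order, $\rho\equiv\rho(n)\le1/8$, $\vartheta\le\rho/2$ and $\eta>0$, and we set $K:=2/\vartheta$. Define
\[
\mu:=\sum_{y\in S}r_y^k\delta_y,\qquad D(y,s):=\int_0^{8s}W(y,\sigma)\frac{\mathrm d\sigma}\sigma,
\]
and, for $\ell\in\R$,
\[
m(\ell):=\sup_{x\in\R^n,\ s\le R}s^{-k}\mu\big(\{y\in S\cap\bb_s(x):\ r_y\le s,\ D(y,s)\le\ell\}\big).
\]
This number is finite, and it vanishes for $\ell<0$. By Proposition \ref{mono}, $\mu(S)\le m(c_*)R^k$. It is therefore enough to prove
\begin{equation}\label{rec}
m(\ell)\le c+c\,m(\ell-\eta).
\end{equation}

\smallskip\noindent\textbf{Step 1:} the stopping construction.
Fix a ball of radius $s\le R$, let $S_0$ be the corresponding set in the definition of $m(\ell)$, and put $s_j:=\rho^js$. Given $S_j$, choose a maximal subset $N_j\subset S_j$ with mutual distances at least $s_j$. For $z\in N_j$ set
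\[
F_{z,j}:=\{y\in S_0\cap\bb_{s_j}(z):\ r_y\le s_{j+1},\ D(y,s_{j+1})>\ell-\eta\}.
\]
Its points satisfy
\begin{equation}\label{pinch}
\int_{s_j}^{8s}W(y,\sigma)\frac{\mathrm d\sigma}\sigma\le\eta .
\end{equation}
Call $\bb_{s_j}(z)$ \emph{terminal} if $F_{z,j}$ lies within distance $s_{j+1}$ of an affine $(k-1)$-plane. For $k=0$ this means $F_{z,j}=\emptyset$. Let $S_{j+1}$ be obtained from $S_j$ by removing the terminal balls of level $j$.

All balls are terminal once $s_{j+1}<\min_Sr_y$, so the terminal balls cover $S_0$. The concentric balls of half the radius are pairwise disjoint. Every $y\in S_{j+1}$ lies in a nonterminal ball of level $j$, which contains a point $y_0$ with $r_{y_0}\le s_{j+1}$. Either $y=y_0$ or $r_y\le|y-y_0|$. Hence
\begin{equation}\label{radii}
r_y\le2s_j\qquad\text{for all }y\in S_{j+1}.
\end{equation}

\smallskip\noindent\textbf{Step 2:} every $z\in S_{j+1}$ satisfies $\int_{s_{j+1}}^{2s}W(z,\sigma)\dd\sigma/\sigma\le\eta_0$.
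Let $\bb_{s_j}(z')$ be a nonterminal ball containing $z$. We can select $y_0,\dots,y_k\in F_{z',j}$, each at distance at least $s_{j+1}$ from the affine span of the preceding ones. Let $\mathcal L$ be the $k$-plane they span, and let $\bar z$ be the projection of $z$ onto $\mathcal L$.

Every $y\in\mathcal L$ with $|y-y_0|\le2s_j$, in particular $\bar z$, is an affine combination of the $y_i$ with coefficients bounded by $c(n,\rho)$. Also, $\bb_\sigma(z)\subset\bb_{\sigma+2s_j}(y_i)$. For such $y$, the triangle inequality and \eqref{comp} give
\begin{equation}\label{affine}
\|x-y\|^2_{z,\sigma}\le\tilde c\,\sigma^2\sum_{i=0}^kW(y_i,\sigma+2s_j),\qquad\vartheta s_j\le\sigma\le2s .
\end{equation}
Here and below, $\tilde c$ depends on $\data$, $\rho$ and $\vartheta$.

Take $\sigma=\vartheta s_j$. By \eqref{comp} and \eqref{pinch}, $W(y_i,\sigma+2s_j)\le c\int_{3s_j}^{6s_j}W(y_i,t)\dd t/t\le c\eta$. Subtracting two of the fields in \eqref{affine}, we see that every unit vector $\xi$ parallel to $\mathcal L$ satisfies $\|\xi\|_{z,\sigma}\le\tilde c\sqrt\eta\le\varepsilon_1/2$, provided $\eta$ is small. Likewise,
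\[
\|z-\bar z\|_{z,\sigma}\le\|x-\bar z\|_{z,\sigma}+\|x-z\|_{z,\sigma}\le(\tilde c\sqrt\eta+c)\sigma\le c\sigma .
\]
By \eqref{radii} and the choice of $K$, the point $z$ is $k$-nondegenerate at all radii in $[\vartheta s_j,R]$. If $z\ne\bar z$, we apply this to the subspace spanned by $z-\bar z$ and the directions of $\mathcal L$, and get $\|z-\bar z\|_{z,\sigma}\ge\varepsilon_1|z-\bar z|/2$. In any case $|z-\bar z|\le c\vartheta s_j$, with $c\equiv c(\data)$.

Now let $s_{j+1}\le\sigma\le2s$. We have $\sigma^2W(z,\sigma)\le2\|x-\bar z\|_{z,\sigma}^2+c|z-\bar z|^2$. By \eqref{affine} and \eqref{pinch},
\[
\int_{s_{j+1}}^{2s}W(z,\sigma)\frac{\mathrm d\sigma}\sigma\le\tilde c\,\eta+c(\vartheta/\rho)^2 .
\]
This is at most $\eta_0$ if we choose first $\vartheta$ and then $\eta$ small.

\smallskip\noindent\textbf{Step 3:} conclusion.
By Step 2, Lemma \ref{small} applies, with $R=s$, to the terminal balls of positive level. There are at most $c(n)$ balls of level $0$. So the $k$-th powers of the radii of all terminal balls sum to at most $c(n)s^k$.

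In a terminal ball $\bb_{s_j}(z)$, the points of $S_j$ are of three kinds.
\begin{itemize}
\item Those with $r_y>s_{j+1}$ number at most $c(n,\rho)$. By \eqref{radii}, or by $r_y\le s$ if $j=0$, their mass is at most $c(n,\rho)s_j^k$.
\item Those in $F_{z,j}$ are covered by at most $c(n)\rho^{1-k}$ balls of radius $s_{j+1}$. Their mass is at most $c(n)\rho\,m(\ell)s_j^k$.
\item The others have $r_y\le s_{j+1}$ and $D(y,s_{j+1})\le\ell-\eta$. Their mass is at most $c(n,\rho)m(\ell-\eta)s_j^k$.
\end{itemize}
Summing, we obtain $m(\ell)\le c(n)\rho\,m(\ell)+c(n,\rho)(1+m(\ell-\eta))$. Choosing $\rho$ with $c(n)\rho\le1/2$ gives \eqref{rec}.
\end{proof}

\noindent
Taking a maximal disjoint family of balls of equal radii gives the following consequence.
\begin{enumerate}[label=\textup{(C)}]
\item\label{cover} Let $r'\le R\le R_0$, and let $S\subset\Omega_0$ lie in a ball of radius $R$. If its points are $k$-nondegenerate at all radii in $[r'/K,R]$, then $S$ is covered by $c(R/r')^k$ balls of radius $2r'$.
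\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\mathcal S_r:=\Omega_0\cap\{\ru<r\}$ and $r':=Kr/\theta$. We may assume $5r'\le R_0$, since otherwise \eqref{main} is trivial. By Lemma \ref{nondeg}, either $\mathcal S_r$ is empty, or $k_p\ge0$ and the points of $\mathcal S_r$ are $k_p$-nondegenerate at all radii in $[r'/K,R_0]$. Cover $\Omega_0$ by finitely many balls of radius $R_0$ and apply \ref{cover}. This gives $|\mathcal S_r|\le Cr^{n-k_p}$, the first inequality in \eqref{main}.

For the second inequality, consider the transition radius
\[
R_y:=\min\{a(y)^{1/(q-p)},R_0\},\qquad\text{so that}\qquad a(y)^\varpi\le CR_y^{[q]-[p]} .
\]
Where $R_y<5r'$ we have $a(y)^\varpi\le Cr^{[q]-[p]}$. By the first inequality, this part of $\mathcal S_r$ contributes at most $Cr^{[q]+1}$.

By Vitali's lemma, the remaining part of $\mathcal S_r$ is covered by balls $\bb_{R_i}(y_i)$ centred in it, with $R_i=R_{y_i}\ge5r'$ and with the balls $\bb_{R_i/5}(y_i)$ disjoint. Proposition \ref{pack}, with $k=k_p$, gives
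\begin{equation}\label{sumR}
\sum_iR_i^{k_p}\le C .
\end{equation}
By \eqref{osc}, we have $R_i^{q-p}/2\le a\le2a(y_i)$ in $\bb_{R_i}(y_i)$. Lemma \ref{nondeg} shows that $k_q\ge0$ if there is any such ball, and that the points of $\mathcal S_r\cap\bb_{R_i}(y_i)$ are $k_q$-nondegenerate at all radii in $[r'/K,R_i]$. By \ref{cover},
\[
\int_{\mathcal S_r\cap\bb_{R_i}(y_i)}a^\varpi\dx\le CR_i^{[q]-[p]+k_q}r^{n-k_q}=CR_i^{k_p}r^{[q]+1}.
\]
We conclude by summing over $i$ and using \eqref{sumR}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Since $\ru=0$ on $\Sigma$, Lemma \ref{nondeg} applies at all small radii. It settles the cases of negative dimension. As above, cover $\Sigma\cap\Omega_0\cap\{a>0\}$ by countably many balls $\bb_{R_i}(y_i)$ centred in it, with $R_i=R_{y_i}$ and $\bb_{R_i/5}(y_i)$ disjoint. Proposition \ref{pack}, applied to finite subfamilies, gives \eqref{sumR} again. Let $(S,k,R)$ be either of
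\[
(\Sigma\cap\Omega_0,\ k_p,\ R_0),\qquad(\Sigma\cap\Omega_0\cap\bb_{R_i}(y_i),\ k_q,\ R_i).
\]
The points of $S$ are $k$-nondegenerate at all radii in $(0,R]$. Letting $r'\to0$ in \ref{cover}, we find that $\nu:=\HH^k\lfloor S$ satisfies $\nu(\bb_s(x))\le cs^k$ for all $x$ and all $s\le R$. Together with \eqref{sumR}, this proves \eqref{measure}.

If $k=0$, the set $S$ is finite. If $k\ge1$, Lemma \ref{flat}, Fubini's theorem and Proposition \ref{mono} give
\begin{align*}
\int\!\!\int_0^R\beta_\nu(z,s)^2\frac{\mathrm ds}s\dd\nu(z)&\le c\int\!\!\int_0^R\frac{\nu(\bb_s(y))}{s^k}W(y,2s)\frac{\mathrm ds}s\dd\nu(y)\\
&\le c\,c_*\nu(S)<\infty .
\end{align*}
By Theorem \ref{at}, $S$ is countably $k$-rectifiable. It remains to exhaust $\Omega$ by a sequence of sets $\Omega_0$.
\end{proof}

\section{Fractal singular sets in the borderline case}\label{sec6}
\noindent
We now work under the assumptions of Theorem \ref{t3}(ii). Write $\Sp:=\Sp^{N-1}$, and let $\sd$ be its geodesic distance. For $y\ne-y'$ and $t\in(0,1)$, let $[y,y']_t$ be the point at fraction $t$ of the minimal geodesic from $y$ to $y'$. It depends smoothly on $(y,y')$. By strict convexity of $s\mapsto s^q$ and the triangle inequality, it is the only minimum point of
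\[
\Psi_t(Y;y,y'):=t^{1-q}\sd(Y,y)^q+(1-t)^{1-q}\sd(Y,y')^q,\qquad Y\in\Sp .
\]
Let $Y^*:=(e_1,-e_1,\dots,e_N,-e_N)$, a point of the product $\mathcal P$ of $2N$ copies of $\Sp$, and let $\mathcal O\subset\mathcal P$ be its orbit under $SO(N)$. The following lemma is where the curvature of the target enters.

\begin{lemma}[A self-correcting configuration]\label{amp}
There are an integer $J\ge4N$, indices $j',j''<j$ and numbers $t_j\in(0,1)$ for $2N<j\le J$, and $\varepsilon_2,\varepsilon_3\in(0,1/10)$, with the following property. Let $\mathcal U$ be the closed $\varepsilon_2$-neighbourhood of $\mathcal O$. Suppose that $Y_1,\dots,Y_J\in\Sp$, that $(Y_1,\dots,Y_{2N})\in\mathcal U$, and that
\begin{equation}\label{almost}
\Psi_{t_j}(Y_j;Y_{j'},Y_{j''})\le\min_{\Sp}\Psi_{t_j}(\,\cdot\,;Y_{j'},Y_{j''})+\varepsilon_3\qquad\text{for }2N<j\le J .
\end{equation}
Then $(Y_{J-2N+1},\dots,Y_J)\in\mathcal U$.
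\end{lemma}
\begin{proof}
A \emph{word} is a map obtained from the coordinate projections $\mathcal P\to\Sp$ by finitely many operations $(f,f')\mapsto[f,f']_t$, each allowed only when $f(Y^*)\ne-f'(Y^*)$. Words are smooth near $\mathcal O$ and commute with rotations. For $v\in T_{Y^*}\mathcal P$ and $y\in\Sp$ let
\[
\mathcal K_y:=\{\mathrm df(v):\ f\text{ is a word and }f(Y^*)=y\}\subset T_y\Sp .
\]
This set is nonempty, because $y$ is a positive combination of mutually orthogonal components of $Y^*$. It is convex, because on the diagonal the differential of $[\cdot,\cdot]_t$ is $(\xi,\xi')\mapsto(1-t)\xi+t\xi'$. Finally, if a Jacobi field along an arc of length less than $\pi$ has its end values in the sets $\mathcal K$, then so are all its values.

\smallskip\noindent\textbf{Step 1:} each $\mathcal K_y$ is a single point or the whole of $T_y\Sp$.
Fix $l\in(\pi/2,\pi)$ so close to $\pi$ that
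\[
\tau:=1-\frac\pi{2l}\qquad\text{and}\qquad\nu:=\frac{\sin(l-\pi/2)}{\sin l}\qquad\text{satisfy}\qquad\tau\nu>1 .
\]
Let $y\perp y'$. Consider the arc of length $l$ from $y$ through $y'$, and fix an element of $\mathcal K$ at its far end. Evaluating Jacobi fields at $y'$ gives an affine bijection $T_y\Sp\to T_{y'}\Sp$ that maps $\mathcal K_y$ into $\mathcal K_{y'}$. Its linear part sends $y'$ to $-\tau y$ and multiplies the vectors orthogonal to $y,y'$ by $\nu$.

Let $y,\xi,\zeta$ be orthonormal. Composing these maps along $y\to\xi\to\zeta\to y$, we obtain an affine map $A$ with $A(\mathcal K_y)\subset\mathcal K_y$ and
\[
\xi\cdot A(w)=-\tau\nu^2\,\zeta\cdot w+\text{const},\qquad\zeta\cdot A(w)=\tau^2\nu\,\xi\cdot w+\text{const}.
\]
If the convex set $\mathcal K_y$ is not all of $T_y\Sp$, choose $\xi$ so that $\xi\cdot\mathcal K_y$ is bounded above. Applying $A^2$, we see that $\xi\cdot\mathcal K_y$ is invariant under an affine map of slope $-(\tau\nu)^3<-1$. Every orbit of such a map, except its fixed point, is unbounded above. Hence $\xi\cdot w$ is constant on $\mathcal K_y$. By the first identity, so is $\zeta\cdot w$ for every $\zeta\perp y,\xi$. Thus $\mathcal K_y$ is a point.

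\smallskip\noindent\textbf{Step 2:} if $v\notin T_{Y^*}\mathcal O$, then $\mathcal K_y=T_y\Sp$ for all $y$.
Since $N\ge3$, any two points of $\Sp$ are orthogonal to a common third point. By the bijections of Step 1, either every $\mathcal K_y$ is the whole tangent space, or $\mathcal K_y=\{V(y)\}$ for every $y$.

In the second case, $V$ is a Jacobi field along every great circle. Its tangential component is then affine and periodic, hence constant. This means that $V(y)\cdot y'+y\cdot V(y')=0$ for all $y,y'\in\Sp$. Taking $y'=e_i$ shows that $V$ is linear, and it is skew-symmetric. As the projections are words, $v=(V(Y^*_i))_i$ is tangent to $\mathcal O$.

\smallskip\noindent\textbf{Step 3:} conclusion.
Consider the $2N$-tuples $F$ of words with $F(Y^*)=Y^*$. They are closed under composition. Choose one whose differential at $Y^*$ has minimal rank. If its image contained some $v\notin T_{Y^*}\mathcal O$, Step 2 would provide a tuple $\tilde F$ with $\mathrm d\tilde F(v)=0$, and $\tilde F\circ F$ would have smaller rank. So the image lies in $T_{Y^*}\mathcal O$. By Taylor's formula and rotation invariance,
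\[
\dist(F(Y),\mathcal O)\le c\dist(Y,\mathcal O)^2\qquad\text{near }\mathcal O .
\]
List the operations occurring in $F$ in order, and append the operations $[F_i,F_i]_{1/2}$, $i=1,\dots,2N$. This defines $J$, $j'$, $j''$ and $t_j$. Take $\varepsilon_2$ so small that, for inputs in $\mathcal U$, no antipodal pair is interpolated and the output lies within $\varepsilon_2/2$ of $\mathcal O$. Solutions of \eqref{almost} with $\varepsilon_3=0$ then have their output within $\varepsilon_2/2$ of $\mathcal O$. By compactness, the assertion holds for some $\varepsilon_3>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}\textup{(ii)}]
We build a coefficient that imposes \eqref{almost} at every scale. The indices $j\le2N$ are called inputs, and the last $2N$ indices are called outputs.

\smallskip\noindent\textbf{Step 1:} the network.
Let $C_0:=\sum_j[t_j^{1-q}+(1-t_j)^{1-q}]$, and fix $\epsilon\in(0,1)$ with $4\pi^qC_0\epsilon\le\varepsilon_3$. For each $j>2N$ introduce an edge from $j'$ to $j$ with \emph{conductance} $\epsilon^jt_j^{1-q}$, and an edge from $j''$ to $j$ with conductance $\epsilon^j(1-t_j)^{1-q}$.

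Let $m$ be the $n$-th power of a large integer and $\varrho:=m^{-1/d}$. Since $0<d<n-p$, we can arrange that
\begin{equation}\label{weak}
m\varrho^{n-p}\le\epsilon^{J+1}.
\end{equation}
Since $\varrho<m^{-1/n}$, there are maps $S_i(x)=x_i+\varrho x$, $i=1,\dots,m$, that send $Q:=[0,1]^n$ to pairwise disjoint cubes in its interior. For a multi-index $\mathbf i$ of length $|\mathbf i|\ge0$, let $S_{\mathbf i}$ be the corresponding composition, and call $S_{\mathbf i}(Q)$ a \emph{cell}. The attractor $\mathcal C$ of the maps $S_i$ satisfies $0<\HH^d(\mathcal C)<\infty$, see \cite{Hu}.

To each edge we assign a small closed cube $\sR=D_\sR\times I_\sR\subset Q$, with $D_\sR\subset\R^{n-1}$, called a \emph{resistor}. The resistors are disjoint from each other and from the cubes $S_i(Q)$. If the edge starts at an input, $\sR\cap\partial Q$ is the top face of $\sR$. Otherwise $\sR\cap\partial Q=\emptyset$.

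To each $j>2N$ we assign a \emph{wire} $\sW_j$ in the interior of $Q$. This is a compact polyhedron that is the closure of a connected Lipschitz domain. The wires are pairwise disjoint and satisfy the following conditions.
\begin{itemize}
\item $\sW_j\cap\sR$ is the top face of $\sR$ if the edge starts at $j$, is the bottom face if the edge ends at $j$, and is empty otherwise.
\item If $j$ is the $k$-th output, $\sW_j\cap S_i(Q)$ is the union of the top faces of those $S_i(\sR)$ whose edge starts at the $k$-th input. The other wires do not meet the cubes $S_i(Q)$.
\end{itemize}
Such wires exist because $n\ge3$: join the prescribed faces by disjoint polygonal trees and thicken the trees.

On each resistor, of side $l_\sR$, define the profile $\psi_\sR(x',x_n):=b_\sR\dist(x',\R^{n-1}\setminus D_\sR)^2$. The number $b_\sR>0$ is chosen so that
\[
c_\sR:=l_\sR^{1-q}\int_{D_\sR}\psi_\sR\dd x'
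\]
is the conductance of the edge. The images of wires and resistors under the maps $S_{\mathbf i}$ are also called wires and resistors. We give $S_{\mathbf i}(\sR)$ the profile $\varrho^{\alpha|\mathbf i|}\psi_\sR\circ S_{\mathbf i}^{-1}$. Since $q=p+\alpha$, its conductance is $\varrho^{(n-p)|\mathbf i|}c_\sR$. By \eqref{weak}, apart from the two resistors ending at $j$, the resistors attached to $\sW_j$ have total conductance
\begin{equation}\label{load}
\sum c_\sR\le C_0\epsilon^{j+1}+m\varrho^{n-p}C_0\le2C_0\epsilon^{j+1}.
\end{equation}

\smallskip\noindent\textbf{Step 2:} the coefficient.
Let $K$ be a large parameter. From now on, $c$ may depend on the network but not on $K$. With $\chi_E:=(1-K^2\dist(\cdot,E))_+^2$, define
\[
a_0:=K^2\sum_j\chi_{\sW_j}+K\sum_\sR\psi_\sR\chi_\sR,\qquad a:=\sup_{\mathbf i}\ \varrho^{\alpha|\mathbf i|}\,a_0\circ S_{\mathbf i}^{-1},
\]
where the sums run over the finitely many wires and resistors first constructed. All terms of the supremum have the same $C^{0,\alpha}$-seminorm, so $a\in C^{0,\alpha}(\R^n)$. The function $\sqrt{a_0}$ is Lipschitz, and the supremum is locally finite outside $\mathcal C$. Hence
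\begin{equation}\label{sqrt}
\sqrt a\text{ is locally Lipschitz outside }\mathcal C .
\end{equation}

Fix $s_0>0$ so that no wire and no cube $S_i(Q)$ comes within $3s_0$ of $\partial Q$. Choose $u_0\in C^\infty(Q,\Sp)$, independent of $K$, constant on $\{\dist(\cdot,\partial Q)\ge s_0\}$ and equal to $Y_k^*$ on the top faces of the resistors starting at the $k$-th input. Minimizers with trace $u_0$ exist by the direct method. Let $u$ be any of them.

Since $q=p+\alpha$, the map $u\circ S_{\mathbf i}$ is a constrained local minimizer in the interior of $Q$ for the coefficient $\varrho^{-\alpha|\mathbf i|}a\circ S_{\mathbf i}$. We call this pair the \emph{rescaled cell}, and denote it again by $(u,a)$. For large $K$, every rescaled cell has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $a\le cK^2$ in $Q$, $a\ge K^2$ on each $\sW_j$, and $a\ge K\psi_\sR$ on each resistor.
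\item At distance greater than $cK^{-2}$ from $\partial Q$ and from all wires, $a=K\psi_\sR$ on each resistor, and $a=0$ outside the resistors.
\end{enumerate}

\smallskip\noindent\textbf{Step 3:} the minimizer is almost constant on wires.
We claim that every rescaled cell satisfies
\begin{equation}\label{energy}
\mathcal H(u,Q)\le cK .
\end{equation}
For the initial cell, compare with $u_0$, whose gradient is supported where $a\le cK$. In any rescaled cell, (b) gives $a\le cK$ on $\{s_0\le\dist(\cdot,\partial Q)\le2s_0\}$. The constant in \eqref{cacc1} does not depend on the coefficient, so the energy in $\bigcup_iS_i(Q)$ is at most $cK$. This proves \eqref{energy} for all the other cells.

In each rescaled cell and for $j>2N$, let $Y_j\in\Sp$ be a point nearest to $(u)_{\sW_j}$. Let $Y_1,\dots,Y_{2N}$ be the output values of the parent cell, or the components of $Y^*$ for the initial cell. By (a) and \eqref{energy}, $\int_{\sW_j}|Du|^q\dx\le c/K$. The Poincar\'e and trace inequalities give
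\begin{equation}\label{trace}
|(u)_{\sW_j}-Y_j|^q+\int_{\partial\sW_j}|u-Y_j|^q\dd\HH^{n-1}\le c/K .
\end{equation}

\smallskip\noindent\textbf{Step 4:} condition \eqref{almost} holds in every cell.
Fix a rescaled cell, an index $j>2N$ and a point $Y\in\Sp$. In this step $\sR$ runs over the resistors attached to $\sW_j$. The face of $\sR$ opposite to $\sW_j$ will be called its far face. It lies on another wire, or on $\partial\Omega$, and we let $Y_\sR$ be the value assigned there. By \eqref{trace}, applied in this cell, in its parent or in one of its children, the integral of $|u-Y_\sR|^q$ over the far face is at most $c/K$. On $\sR$, let $s$ denote the distance from the far face.

There is a $c$-Lipschitz map $v\colon Q\to\Sp$ that equals $Y$ on $\sW_j$ and, on each $\sR$, is a constant speed minimal geodesic in the variable $s$ from $Y_\sR$ to $Y$. To construct it, compose these geodesics with scalar Lipschitz functions supported in disjoint neighbourhoods of the resistors.

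Let $Z$ be the union of $\partial Q$, of $\mathcal C$, of all wires other than $\sW_j$, and of all resistors not attached to $\sW_j$. On $Q$ set $\zeta:=\dist(\cdot,Z)$. Then $\zeta\ge1/c$ on $\sW_j$, and $s/c\le\zeta\le s$ on each $\sR$.

We join $v$ to $u$ by De Giorgi's slicing method. Fix a large integer $l_0$, and let $K$ be large in terms of $l_0$. On the layers
\[
A_l:=\{2^{-l-1}<\zeta\le2^{-l}\},\qquad l_0\le l<2l_0,
\]
property (b) shows that $a=K\psi_\sR$ on each $\sR$ and $a=0$ elsewhere. The $cK^{-2}$-neighbourhood of $\sW_j$, with $\sW_j$ removed, has volume at most $cK^{-2}$. So (a) and (b) give
\begin{equation}\label{upper}
\int_{\{\zeta>2^{-2l_0}\}}\ff(x,Dv)\dx\le K\sum_\sR c_\sR\,\sd(Y,Y_\sR)^q+c .
\end{equation}
Let $u_\sR(x')$ be the trace of $u$ on the far face. Then $|u-v|\le|u-u_\sR|+|u_\sR-Y_\sR|+cs$ on $\sR$. Hardy's inequality on vertical segments and \eqref{energy} give
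\[
\int_\sR\psi_\sR\frac{|u-u_\sR|^q}{s^q}\dx\le c\int_\sR\psi_\sR|Du|^q\dx\le c .
\]
Combining these facts with \eqref{energy}, \eqref{upper} and the bound on $u_\sR-Y_\sR$, we find
\[
\sum_{l=l_0}^{2l_0-1}\int_{A_l}\Big[\ff(x,Du)+\ff(x,Dv)+\ff\Big(x,\frac{u-v}\zeta\Big)\Big]\dx\le cK+c(l_0).
\]
Select $l$ for which the integral is at most $cK/l_0+c(l_0)$. Apply Lemma \ref{proj} with
\[
w=u+\min\{1,(2^{l+1}\zeta-1)_+\}(v-u),\qquad U=\{\zeta>2^{-l-1}\},\qquad G=\{\zeta>2^{-l}\}.
\]
Together with \eqref{upper}, it yields
\begin{equation}\label{upper2}
\frac1K\int_G\ff(x,Du)\dx\le\sum_\sR c_\sR\,\sd(Y,Y_\sR)^q+\frac c{l_0}+\frac{c(l_0)}K .
\end{equation}

For the lower bound, note that $G$ contains $\sR\cap\{s>c2^{-l_0}\}$. On almost every vertical segment of $\sR$, the geodesic distance between the end values of $u$ is at most the integral of $|Du|$. Split that integral at $s=c2^{-l_0}$ and take norms in $L^q(l_\sR^{1-q}\psi_\sR\dd x')$. H\"older's inequality, \eqref{energy} and \eqref{trace} give
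\[
c_\sR^{1/q}\,\sd(Y_j,Y_\sR)\le\Big(\frac1K\int_{\sR\cap G}\ff(x,Du)\dx\Big)^{1/q}+c\,2^{-l_0(1-1/q)}+cK^{-1/q}.
\]
Raise this to the power $q$, sum over $\sR$, and use \eqref{upper2}. We obtain
\[
\sum_\sR c_\sR\,\sd(Y_j,Y_\sR)^q\le\sum_\sR c_\sR\,\sd(Y,Y_\sR)^q+\frac c{l_0}+c(l_0)K^{-1/q}.
\]
We now fix first $l_0$ and then $K$ so that the last two terms add up to at most $\epsilon^J\varepsilon_3/2$. These choices do not depend on $u$, on the cell, on $j$ or on $Y$. By \eqref{load},
\[
\epsilon^j\Psi_{t_j}(Y_j;Y_{j'},Y_{j''})\le\epsilon^j\Psi_{t_j}(Y;Y_{j'},Y_{j''})+2\pi^qC_0\epsilon^{j+1}+\epsilon^J\varepsilon_3/2 .
\]
Since $Y$ is arbitrary, \eqref{almost} follows from the choice of $\epsilon$.

\smallskip\noindent\textbf{Step 5:} the singular set.
By Lemma \ref{amp} and induction on $|\mathbf i|$, the output values of every cell belong to $\mathcal U$. In particular, two of them are almost antipodal. By \eqref{trace}, if $K$ was taken large enough, every cell contains two wires on which the averages of $u$ differ by at least $1$. Every point of $\mathcal C$ lies in arbitrarily small cells, so $\mathcal C\subset\Sigma$.

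By \eqref{sqrt}, on every ball compactly contained in $\Omega\setminus\mathcal C$ we have
\[
|a(x)-a(x')|\le c|x-x'|^{3/2}+c|x-x'|^{1/2}a(x'),
\]
with $c$ now depending on $K$ and on the ball. This is \eqref{A} with $3/2$ in place of $\alpha$, and $q<p+3/2$. Theorem \ref{t2} therefore gives $\dim_\HH(\Sigma\setminus\mathcal C)\le k_p<d$. Hence $\HH^d(\Sigma)=\HH^d(\mathcal C)\in(0,\infty)$.

Finally, Poincar\'e's inequality gives $\int_{S_{\mathbf i}(Q)}|Du|^{n-d}\dx\ge\varrho^{d|\mathbf i|}/c=m^{-|\mathbf i|}/c$ for every cell. So the integral of $|Du|^{n-d}$ over the union of the cells of any one generation is at least $1/c$. The volume of this union tends to zero, and therefore $Du\notin L^{n-d}_{\rm loc}(\Omega)$.
\end{proof}

\end{document}
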